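\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp matrix weighted estimates for square functions]
{Quadratic sparse domination and sharp matrix weighted estimates for square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal powers of the $A_p$ characteristic on both sides of the Littlewood--Paley inequality with a matrix weight $W$. For the dyadic square function and for the area integral, and for all $1<p<\infty$,
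\[
[W]_{A_p}^{-1/2}\norm{f}_{L^p(W)}\lesssim \norm{S_Wf}_{L^p}\lesssim
[W]_{A_p}^{\max\left(\frac1{p-1},\,\frac12+\frac1{p(p-1)}\right)}\norm{f}_{L^p(W)},
\]
and neither power can be improved. The first inequality extends a theorem of Wilson to matrix weights; at $p=2$ it removes the logarithm from an estimate of Bickel, Petermichl and Wick. The optimality of the second shows that the scalar exponent fails for $2\times2$ weights at every $p>2$.
\end{abstract}

\maketitle

\section{Introduction}

For scalar Muckenhoupt weights, the dependence of the classical inequalities on the weight is well understood. Calder\'on--Zygmund operators obey a linear $A_2$ bound \cite{Hyt}. If $S$ is the dyadic square function or the area integral, then
\begin{equation}\label{eq:scalar}
[w]_{A_p}^{-1/2}\norm{f}_{L^p(w)}\lesssim\norm{Sf}_{L^p(w)}\lesssim[w]_{A_p}^{\max(\frac1{p-1},\frac12)}\norm{f}_{L^p(w)},
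\end{equation}
and both powers are optimal. The lower estimate is due to Wilson \cite{Wil} and rests on the exponential-square theorem of Chang, Wilson and Wolff \cite{CWW}. The upper estimate is due to Cruz-Uribe, Martell and P\'erez \cite{CMP} and to Lerner \cite{Ler}.

Matrix $A_p$ weights were introduced by Treil, Volberg and Nazarov \cite{TV,NT,Vol}, and two-sided square function estimates were a main tool from the start. For singular integrals the quantitative theory differs from the scalar one. Convex body domination gives the bound $[W]_{A_2}^{3/2}$ \cite{NPTV}, which Domelevo, Petermichl, Treil and Volberg \cite{DPTV} proved to be sharp. See also the recent preprints \cite{P1,P2}.

For square functions, two problems have remained. Bickel, Petermichl and Wick \cite{BPW} proved the dyadic matrix analogue of \eqref{eq:scalar} at $p=2$ with a loss of $(\log[W]_{A_2})^{1/2}$ on each side. Hyt\"onen, Petermichl and Volberg \cite{HPV} removed this loss from the upper estimate. The first problem is whether the lower estimate holds with the power $1/2$, at $p=2$ or at any other $p$. The scalar proof is a good-$\lambda$ argument, which does not carry over to matrix weights.

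The second problem concerns the upper estimate. Isralowitz \cite{Isr} proved it for the dyadic square function with the power
\begin{equation}\label{eq:gamma}
\gamma(p):=\max\Big(\frac1{p-1},\ \frac12+\frac1{p(p-1)}\Big).
\end{equation}
This agrees with \eqref{eq:scalar} when $p\le2$ and is larger when $p>2$. The optimal power for $p>2$ was left open there, and also in the recent extension to martingales by Chen, Jiao, Quan and Wu \cite{CJQW}.

In this article we solve both problems. The framework is the following. Fix $n,d\ge1$ and $1<p<\infty$. We write $\abs{\cdot}$ for the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix, $\av{f}_Q$ for the average of $f$ on a cube $Q$, and $\av{f}_{q,Q}:=\av{\abs f^q}_Q^{1/q}$.

A \emph{matrix weight} is a locally integrable function $W$ on $\R^n$ with values in the real positive definite $d\times d$ matrices. Complex weights are covered by identifying $\mathbb C^d$ with $\R^{2d}$. Throughout,
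\[
U:=W^{1/p},\qquad \norm f_{L^p(W)}:=\norm{Uf}_{L^p}.
\]
We say that $W\in A_p$ if
\[
[W]_{A_p}:=\sup_{Q\text{ cube}}\frac1{\abs Q}\int_Q\Big(\frac1{\abs Q}\int_Q\abs{U(x)U(y)^{-1}}^{p'}\dd y\Big)^{p/p'}\dd x<\infty .
\]
For a scalar weight let $[w]_{A_\infty}:=\sup_Qw(Q)^{-1}\int_QM(w\1_Q)$, where $M$ is the Hardy--Littlewood maximal operator. We set
\[
[W]_{A_\infty}:=\sup_{e\ne0}\big[\abs{Ue}^p\big]_{A_\infty},\qquad
[W']_{A_\infty}:=\sup_{e\ne0}\big[\abs{U^{-1}e}^{p'}\big]_{A_\infty}.
\]

Let $\DD$ be the standard dyadic lattice. For $Q\in\DD$ put $\Delta_Qf:=\sum_{Q'}(\av f_{Q'}-\av f_Q)\1_{Q'}$, the sum being over the children of $Q$. Fix a real, radial, non-zero $\psi\in C_c^\infty(B(0,1))$ with integral zero, and let $\psi_t:=t^{-n}\psi(\cdot/t)$. The dyadic square function and the area integral are
\begin{align*}
S^{\DD}f(x)&:=\Big(\sum_{Q\in\DD}\av{\abs{\Delta_Qf}^2}_Q\1_Q(x)\Big)^{1/2},\\
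S^\psi f(x)&:=\Big(\iint_{\abs{x-y}<4\sqrt n\,t}\abs{\psi_t*f(y)}^2\frac{\dd y\dd t}{t^{n+1}}\Big)^{1/2}.
\end{align*}
If $S$ is either of these and $f$ takes values in $\R^d$, the matrix weighted square function is
\[
S_Wf(x):=S\big(U(x)f\big)(x).
\]
For $d=1$ its $L^p$ norm is $\norm{Sf}_{L^p(w)}$. Implicit constants depend only on $n$, $d$, $p$ and $\psi$.

\begin{theorem}\label{thm:lower}
Let $1<p<\infty$, $W\in A_p$ and $S\in\{S^\DD,S^\psi\}$. For all $f\in L^p(W)$,
\[
\norm f_{L^p(W)}\lesssim\big([W]_{A_\infty}+\log[W]_{A_p}\big)^{1/2}\norm{S_Wf}_{L^p}\lesssim[W]_{A_p}^{1/2}\norm{S_Wf}_{L^p}.
\]
The power $1/2$ is optimal.
\end{theorem}

To our knowledge, the best earlier constants were $([W]_{A_2}\log[W]_{A_2})^{1/2}$ at $p=2$ \cite{BPW} and, for other $p$, the one obtained from \eqref{eq:gamma} by duality, whose power is at least $1$. For scalar weights Wilson's constant is just $[w]_{A_\infty}^{1/2}$. We will see that for matrix weights the additive term $\log[W]_{A_p}$ cannot be dropped.

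Our second result settles the upper estimate.

\begin{theorem}\label{thm:upper}
Let $1<p<\infty$, $W\in A_p$ and $S\in\{S^\DD,S^\psi\}$. Then
\begin{equation}\label{eq:upper}
\norm{S_W}_{L^p(W)\to L^p}\lesssim[W]_{A_p}^{\frac1p}[W']_{A_\infty}^{\frac1p}[W]_{A_\infty}^{\max(0,\frac12-\frac1p)}\lesssim[W]_{A_p}^{\gamma(p)}.
\end{equation}
For all $n\ge1$, $d\ge2$ and $1<p<\infty$ there are weights with $[W]_{A_p}$ arbitrarily large for which $\norm{S_W}_{L^p(W)\to L^p}\simeq[W]_{A_p}^{\gamma(p)}$.
\end{theorem}

For $S^\DD$ the power in \eqref{eq:upper} is that of \cite{Isr}; we give a short proof that also covers $S^\psi$. The new assertion is the sharpness for $p>2$. At $p=3$, for example, the optimal power is $2/3$, against $1/2$ for scalar weights.

For $p>2$, our proof of \eqref{eq:upper} uses a quadratic sparse form like that of Bailey, Brocchi and Reguera \cite{BBR}. For square functions that are bounded only in a range $(p_0,q_0)$, they run a stopping time on $(Sf)^2$, which is additive over scales, and obtain
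\begin{equation}\label{eq:BBR}
\int(Sf)^2g\lesssim\sum_{P\in\mathcal S}\av f_{p_0,5P}^2\av g_{q_0^*,5P}\abs P,\qquad q_0^*:=(q_0/2)'.
\end{equation}
The operator $h\mapsto S_W(U^{-1}h)$ is also bounded only in a limited range, which is determined by the reverse H\"older exponents of the weight. It satisfies a bound of the same form, and this gives \eqref{eq:upper}.

In the proof of Theorem \ref{thm:lower}, the square of the square function is regarded as a quadratic form on $\R^d$ that increases from scale to scale. A stopping time on this form produces ellipsoids that contain the averages of $f$.

Three ingredients are borrowed from elsewhere. Domination by convex sets comes from \cite{NPTV,HPV,Isr}. In place of the Chang--Wilson--Wolff theorem we use an inequality for self-normalised martingales \cite{PKL,APS}. Finally, our example encodes a commutator in a triangular $2\times2$ weight, a device found in \cite{GPTV,IPT}. As in \cite{DPTV}, the loss comes from small rotations of very eccentric matrices.

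\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects known facts on lattices and weights. Section \ref{sec:reduction} reduces the area integral to dyadic operators. Section \ref{sec:maximal} proves two weak type estimates, which are used in the stopping time arguments of Section \ref{sec:sparse}. The weighted inequalities are deduced in Section \ref{sec:weighted}, and their sharpness is proved in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dyadic lattices}
A \emph{lattice} is a union of partitions $\DD_k$, $k\in\mathbb Z$, of $\R^n$ into congruent half-open cubes, such that each cube of $\DD_k$ is the union of $2^n$ cubes of $\DD_{k+1}$. The definition of $S^\DD$ makes sense for any lattice. We write $\ell(Q)$ for the side length of $Q$. By the three lattice theorem \cite{Wil,LN}, the triples $3Q$ of the standard dyadic cubes can be split into $3^n$ lattices $\DD^1,\dots,\DD^{3^n}$.

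A family $\mathcal S$ of cubes is \emph{sparse} if there are disjoint sets $F_P\subseteq P$, $P\in\mathcal S$, with $\abs{F_P}\ge\abs P/2$. For any lattice, the maximal function $M_qh:=\sup_{Q\in\DD}\av h_{q,Q}\1_Q$ is of weak type $(q,q)$ with constant $1$, and
\begin{equation}\label{eq:doob}
\norm{M_qh}_{L^u}\le\big((u/q)'\big)^{1/q}\norm h_{L^u},\qquad1\le q<u<\infty.
\end{equation}

\subsection{Weight classes}
Let $W\in A_p$. For a cube $Q$ and a matrix $B$ put
\[
\rho_Q(B):=\av{UB}_{p,Q}.
\]
There are positive definite \emph{reducing matrices} $U_Q$ such that, for all $B$,
\begin{equation}\label{eq:reducing}
\abs{U_QB}\le\rho_Q(B)\lesssim\abs{U_QB},\qquad \av{U^{-1}U_Q}_{p',Q}\lesssim[W]_{A_p}^{1/p};
\end{equation}
see \cite{Gol,Rou}. We have multiplied the usual reducing matrix by a constant so that the first inequality holds with constant $1$.

We order symmetric matrices as quadratic forms. Since $\abs{BV^{1/2}}^2=\operatorname{tr}(BVB^T)$, this quantity is additive and increasing in $V\ge0$. By the first inequality in \eqref{eq:reducing},
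\begin{equation}\label{eq:envelope}
\rho_Q(V^{1/2})\le\lambda\quad\Longrightarrow\quad V\le\lambda^2U_Q^{-2}.
\end{equation}

The inequality $\abs{U(x)e}\le\abs{U(x)U(y)^{-1}}\abs{U(y)e}$ gives $[\abs{Ue}^p]_{A_p}\le[W]_{A_p}$. In the same way $[\abs{U^{-1}e}^{p'}]_{A_{p'}}\le[W]_{A_p}^{1/(p-1)}$. For scalar weights $[w]_{A_\infty}\lesssim[w]_{A_p}$ \cite{HP}, and therefore
\begin{equation}\label{eq:Ainfty}
1\le[W]_{A_\infty}\lesssim[W]_{A_p},\qquad1\le[W']_{A_\infty}\lesssim[W]_{A_p}^{1/(p-1)}.
\end{equation}

The sharp reverse H\"older inequality of Hyt\"onen and P\'erez \cite{HP} states that $\av w_{u,Q}\le2\av w_Q$ for $u=1+(c_n[w]_{A_\infty})^{-1}$. Put
\[
r:=1+(c_n[W]_{A_\infty})^{-1},\qquad s:=1+(c_n[W']_{A_\infty})^{-1},
\]
so that $r'\simeq[W]_{A_\infty}$ and $s'\simeq[W']_{A_\infty}$. Applying the inequality to each column and using \eqref{eq:reducing}, we get
\begin{equation}\label{eq:RH}
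\av{UU_Q^{-1}}_{pr,Q}\lesssim1,\qquad\av{U^{-1}U_Q}_{p's,Q}\lesssim[W]_{A_p}^{1/p}.
\end{equation}
In particular, by H\"older's inequality,
\begin{equation}\label{eq:small}
\int_E\abs{UU_Q^{-1}}^p\lesssim\Big(\frac{\abs E}{\abs Q}\Big)^{1/r'}\abs Q\qquad\text{for }E\subseteq Q.
\end{equation}

\section{Reduction to Dyadic Operators}\label{sec:reduction}

The two lemmas of this section are standard; the second is the argument of \cite{CWW}. We include them because we need them to hold for all constant matrices at once.

\begin{definition}
A \emph{local square function} on a lattice $\DD$ is an operator of weak type $(1,1)$ of the form
\[
Sh=\Big(\sum_{Q\in\DD}\omega_Q(h)^2\1_Q\Big)^{1/2},
\]
where $\omega_Q$ is a seminorm on $L^1(Q)$. For $f=(f_1,\dots,f_d)$ we put $\omega_Q(f)^2:=\sum_i\omega_Q(f_i)^2$.
\end{definition}

It is classical that $S^\DD$ and the area integrals of all apertures are of weak type $(1,1)$; see \cite{Wil}. Thus $S^\DD$ is a local square function.

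\begin{lemma}\label{lem:above}
There are local square functions $S^j$ on the lattices $\DD^j$ such that $(S^\psi f)^2\le\sum_j(S^jf)^2$ everywhere, for every $f$.
\end{lemma}

\begin{proof}
Let $\alpha:=4\sqrt n$. For a standard dyadic cube $Q$ put
\[
\omega_{3Q}(h)^2:=\int_{\ell(Q)/(2\alpha)}^{\ell(Q)/\alpha}\int_Q\abs{\psi_t*h(y)}^2\frac{\dd y\dd t}{t^{n+1}}.
\]
This depends only on $h\1_{3Q}$, and the regions of integration tile the upper half-space. Let $(y,t)$ lie in the region of $Q$. If $\abs{x-y}<\alpha t$ then $x\in3Q$, which gives the inequality. If $x\in3Q$ then $\abs{x-y}\le\alpha^2t$. So each $S^j$ is dominated by an area integral and is of weak type $(1,1)$.
\end{proof}

\begin{lemma}\label{lem:below}
Let $f$ be bounded with compact support. There are bounded, compactly supported functions $f_m^j$ such that $\sum_{j=1}^{3^n}f_m^j\to f$ in $L^2$ as $m\to\infty$, and
\[
S^{\DD^j}(Bf_m^j)(x)\lesssim S^\psi(Bf)(x)\qquad\text{for all $x$ and all matrices }B.
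\]
\end{lemma}

\begin{proof}
Normalise $\psi$ so that $\int_0^\infty\widehat\psi(t\xi)^2\dd t/t=1$ for $\xi\ne0$. For a standard dyadic cube $Q$ let $T(Q):=Q\times(\ell(Q)/2,\ell(Q)]$ and
\begin{align*}
f_Q(x)&:=\iint_{T(Q)}\psi_t(x-y)\,\psi_t*f(y)\frac{\dd y\dd t}t,\\
\alpha_Q^2&:=\frac1{\abs Q}\iint_{T(Q)}\abs{\psi_t*(Bf)(y)}^2\frac{\dd y\dd t}t.
\end{align*}
Let $f_m^j$ be the sum of the $f_Q$ with $3Q\in\DD^j$ and $2^{-m}\le\ell(Q)\le2^m$. This sum is finite, and the convergence to $f$ is Calder\'on's reproducing formula.

Each $f_Q$ is supported in $3Q$, has integral zero, and satisfies $\abs{\nabla(Bf_Q)}\lesssim\alpha_Q/\ell(Q)$. Hence, for $I,3Q\in\DD^j$, the function $\Delta_I(Bf_Q)$ vanishes unless $I\subseteq3Q$, in which case it is $O(\alpha_Q\ell(I)/\ell(Q))$. By the Cauchy--Schwarz inequality,
\[
S^{\DD^j}(Bf_m^j)(x)^2\lesssim\sum_{I\ni x}\Big(\sum_{3Q\supseteq I}\alpha_Q\frac{\ell(I)}{\ell(Q)}\Big)^2\lesssim\sum_{3Q\ni x}\alpha_Q^2.
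\]
If $x\in3Q$ then $T(Q)$ lies in the cone $\abs{x-y}<4\sqrt n\,t$. So the last sum is $\lesssim S^\psi(Bf)(x)^2$.
\end{proof}

\section{Boundedness of Two Maximal Functions}\label{sec:maximal}

In this section and the next, $\DD$ is any lattice and $f\colon\R^n\to\R^d$ is locally integrable. For $I\in\DD$ define the matrix
\[
D_I:=\big\langle(\Delta_If)(\Delta_If)^T\big\rangle_I .
\]
Then
\begin{equation}\label{eq:D}
(\Delta_If)(\Delta_If)^T\le2^nD_I,\qquad S^\DD_Wf(x)^2=\sum_{I\ni x}\abs{U(x)D_I^{1/2}}^2.
\end{equation}

Given $P\in\DD$, a positive definite matrix $R$ and a cube $I\subseteq P$ of $\DD$, put
\[
F_I:=\av f_I-\av f_P,\qquad\Sigma_I:=2^n\sum_{I\subsetneq J\subseteq P}D_J,
\]
and
\begin{equation}\label{eq:G}
G_{P,R}(I):=\det(\mathrm{Id}+R^{-1}\Sigma_I)^{-1/2}\exp\Big(\frac12\abs{(R+\Sigma_I)^{-1/2}F_I}^2\Big).
\end{equation}
The next lemma is the method of mixtures of \cite{PKL,APS}, written for dyadic martingales.

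\begin{lemma}\label{lem:mixture}
For $t>0$, the union of the cubes $I\subseteq P$ with $G_{P,R}(I)>t$ has measure at most $\abs P/t$.
\end{lemma}

\begin{proof}
For $\xi\in\R^d$ let $G_\xi(I):=\exp(\xi\cdot F_I-\frac12\xi\cdot\Sigma_I\xi)$. The function $\xi\cdot\Delta_If$ has mean zero on $I$. By \eqref{eq:D} it is bounded by $a:=(2^n\xi\cdot D_I\xi)^{1/2}$. By convexity,
\[
\av{e^{\xi\cdot\Delta_If}}_I\le\cosh a\le e^{a^2/2}.
\]
So the mean of $G_\xi$ over the children of $I$ is at most $G_\xi(I)$.

Completing the square shows that $G_{P,R}(I)$ is the integral of $G_\xi(I)$ against the Gaussian probability measure
\[
(2\pi)^{-d/2}(\det R)^{1/2}e^{-\frac12\xi\cdot R\xi}\dd\xi.
\]
Thus $G_{P,R}$ is a positive supermartingale with $G_{P,R}(P)=1$. It follows that $\sum_LG_{P,R}(L)\abs L\le\abs P$ for any disjoint cubes $L\subseteq P$. Apply this to the maximal cubes with $G_{P,R}(L)>t$.
\end{proof}

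The determinant in \eqref{eq:G} will be controlled through the variation of the reducing matrices.

\begin{lemma}\label{lem:variation}
For $t>0$, the union of the cubes $I\subseteq P$ with $\abs{U_IU_P^{-1}}+\abs{U_PU_I^{-1}}>t$ has measure $\lesssim[W]_{A_p}^{1/p}\abs P/t$.
\end{lemma}

\begin{proof}
By \eqref{eq:reducing}, $\abs{U_IU_P^{-1}}\le\av{UU_P^{-1}}_{p,I}$. Next, average the inequality
\[
\abs{U_PU_I^{-1}}\le\abs{U_PU(y)^{-1}}\abs{U(y)U_I^{-1}}
\]
over $y\in I$. H\"older's inequality gives $\abs{U_PU_I^{-1}}\lesssim\av{U^{-1}U_P}_{p',I}$. By the weak type bounds for $M_p$ and $M_{p'}$ and by \eqref{eq:reducing}, the proportion of $P$ in question is
\[
\lesssim t^{-p}+\big([W]_{A_p}^{1/p}/t\big)^{p'}.
\]
It is also at most $1$, and the lemma follows.
\end{proof}

\section{Sparse Bounds}\label{sec:sparse}

\subsection{Domination of the square function}
For $S^\DD$ the following bound is due to \cite{HPV,Isr}.

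\begin{proposition}\label{prop:sparse}
Let $S$ be a local square function on $\DD$ and let $Q_0\in\DD$. There is a sparse family $\mathcal S\subseteq\DD$ of subcubes of $Q_0$, depending on $f$, such that for all $x$ and all matrices $B$
\[
\sum_{Q\subseteq Q_0}\omega_Q(Bf)^2\1_Q(x)\lesssim\sum_{P\in\mathcal S}\av{\abs{Bf}}_P^2\1_P(x).
\]
\end{proposition}

\begin{proof}
Fix $P\in\DD$. By John's theorem, the seminorm $\xi\mapsto\av{\abs{\xi\cdot f}}_P$ is comparable to a Hilbertian one. Hence there is an orthonormal basis $(e_i)$ such that, with $h_i:=e_i\cdot f$,
\begin{equation}\label{eq:john}
\sum_i\abs{\xi\cdot e_i}^2\av{\abs{h_i}}_P^2\lesssim\av{\abs{\xi\cdot f}}_P^2\qquad(\xi\in\R^d).
\end{equation}
Select the maximal cubes $L\subseteq P$ for which
\[
\sum_{L\subseteq Q\subseteq P}\omega_Q(h_i)^2>\eta^2\av{\abs{h_i}}_P^2\quad\text{for some }i.
\]
They lie in $\bigcup_i\{S(h_i\1_P)>\eta\av{\abs{h_i}}_P\}$. If the constant $\eta$ is large, they therefore cover at most half of $P$.

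Let $\mathcal T(P)$ consist of the cubes $Q\subseteq P$ that lie in no selected cube. Then $\sum_{Q\in\mathcal T(P)}\omega_Q(h_i)^2\1_Q\le\eta^2\av{\abs{h_i}}_P^2$ for each $i$. By the triangle inequality and \eqref{eq:john},
\[
\sum_{Q\in\mathcal T(P)}\omega_Q(\xi\cdot f)^2\1_Q\lesssim\av{\abs{\xi\cdot f}}_P^2\1_P .
\]
Apply this to each row $\xi$ of $B$. Now start from $P=Q_0$ and repeat the construction in every selected cube. The resulting family $\mathcal S$ is sparse, and each $Q\subseteq Q_0$ belongs to exactly one $\mathcal T(P)$ with $P\in\mathcal S$.
\end{proof}

\subsection{Domination by the square function}
We come to the main step. Put
\[
\mathfrak a:=[W]_{A_\infty}+\log[W]_{A_p}.
\]
Fix $Q_0\in\DD$ and $m\ge1$, and let $\mathcal F$ be the finite family of cubes $I\subseteq Q_0$ of $\DD$ with $\ell(I)\ge2^{-m}\ell(Q_0)$. In the next proposition the packing condition \eqref{eq:packing} takes the place of sparseness.

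\begin{proposition}\label{prop:reverse}
For every $\varepsilon>0$ there are a family $\mathcal S\subseteq\mathcal F$ and positive definite matrices $R_P$, $P\in\mathcal S$, such that for $x\in I\in\mathcal F$
\begin{equation}\label{eq:pointwise}
\abs{U(x)(\av f_I-\av f_{Q_0})}\lesssim\mathfrak a^{1/2}\Big(S^\DD_Wf(x)+\max_{x\in P\in\mathcal S}\abs{U(x)R_P^{1/2}}\Big),
\end{equation}
and
\begin{equation}\label{eq:packing}
\sum_{P\in\mathcal S}\int_P\abs{UR_P^{1/2}}^p\lesssim\int_{Q_0}(S^\DD_Wf)^p+\varepsilon^p\abs{Q_0}.
\end{equation}
\end{proposition}

The proof occupies the rest of this section.

\subsection{Decomposition}
For $I\in\mathcal F$ let
\[
V_I:=\sum_{I\subseteq J\subseteq Q_0}D_J .
\]
By \eqref{eq:D},
\begin{equation}\label{eq:VS}
\abs{U(x)V_I^{1/2}}\le S_W^\DD f(x)\qquad\text{for }x\in I.
\end{equation}
Let $\tau:=C_0\mathfrak a$, where $C_0$ is a large constant fixed in the next subsection. To each stopping cube $P$ we will attach a number $\lambda_P>0$ and the matrix
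\[
R_P:=\lambda_P^2U_P^{-2}.
\]

The first stopping cube is $Q_0$, with $\lambda_{Q_0}:=\max(\rho_{Q_0}(V_{Q_0}^{1/2}),\varepsilon)$. Given a stopping cube $P$, let $\operatorname{ch}(P)$ be the family of maximal cubes $L\in\mathcal F$, $L\subsetneq P$, that satisfy at least one of the conditions
\begin{gather}
\rho_L(V_L^{1/2})>2\rho_L(R_P^{1/2}),\tag{S1}\\
\abs{U_LU_P^{-1}}+\abs{U_PU_L^{-1}}>e^\tau,\tag{S2}\\
G_{P,R_P}(L)>e^\tau.\tag{S3}
\end{gather}
Each $L\in\operatorname{ch}(P)$ is a stopping cube, with
\begin{equation}\label{eq:lambda}
\lambda_L:=\max\big(\rho_L(V_L^{1/2}),\,2\rho_L(R_P^{1/2})\big).
\end{equation}
Let $\mathcal S$ be the family of all stopping cubes. By \eqref{eq:envelope},
\begin{equation}\label{eq:growth}
V_P\le R_P\quad(P\in\mathcal S),\qquad4R_P\le R_L\quad(L\in\operatorname{ch}(P)).
\end{equation}

Let $\mathcal T(P)$ consist of the cubes of $\mathcal F$ that lie in $P$ and in no cube of $\operatorname{ch}(P)$. Every cube of $\mathcal T(P)$ fails all three conditions. For $P$ itself this follows from \eqref{eq:growth}, once $e^{C_0}\ge2\sqrt d$.

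\subsection{The packing condition}
By \eqref{eq:reducing}, $\int_P\abs{UR_P^{1/2}}^p\simeq\lambda_P^p\abs P$. We must therefore bound the finite sum
\[
\Lambda:=\sum_{P\in\mathcal S}\lambda_P^p\abs P.
\]
Say that $Q_0$ and the stopping cubes that satisfy (S1) are of the \emph{first kind}, and the others of the \emph{second kind}. Cubes of the second kind will be charged to their stopping parents, and cubes of the first kind to their stopping children.

Fix $P\in\mathcal S$, and let $E$ be the union of the cubes of the second kind in $\operatorname{ch}(P)$. These cubes satisfy (S2) or (S3). By Lemmas \ref{lem:mixture} and \ref{lem:variation},
\[
\abs E/\abs P\le C[W]_{A_p}^{1/p}e^{-\tau}\le e^{-\tau/2}
\]
if $C_0$ is large. For such cubes $\lambda_L=2\rho_L(R_P^{1/2})$, so \eqref{eq:small} gives
\[
\sum_{\substack{L\in\operatorname{ch}(P)\\ \text{second kind}}}\lambda_L^p\abs L=2^p\lambda_P^p\int_E\abs{UU_P^{-1}}^p\le Ce^{-\tau/(2r')}\lambda_P^p\abs P.
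\]
Since $r'\lesssim\mathfrak a$, we can fix $C_0$, independently of $W$, so that $Ce^{-\tau/(2r')}\le1/4$. The cubes of the second kind then contribute at most $\Lambda/4$ to $\Lambda$.

Now let $P$ be of the first kind. Then $\lambda_P^p\abs P=\int_P\abs{UV_P^{1/2}}^p$, except for an extra term of at most $\varepsilon^p\abs{Q_0}$ when $P=Q_0$. Let $E_P$ be the part of $P$ not covered by $\operatorname{ch}(P)$. We use \eqref{eq:VS} on $E_P$, and $V_P\le R_P$ together with \eqref{eq:lambda} on the rest of $P$. This gives
\[
\int_P\abs{UV_P^{1/2}}^p\le\int_{E_P}(S_W^\DD f)^p+2^{-p}\sum_{L\in\operatorname{ch}(P)}\lambda_L^p\abs L.
\]
The sets $E_P$ are disjoint. Adding the two contributions,
\[
\Lambda\le\frac\Lambda4+\frac\Lambda2+\int_{Q_0}(S_W^\DD f)^p+\varepsilon^p\abs{Q_0},
\]
which proves \eqref{eq:packing}.

\subsection{The pointwise bound}
Let $I\in\mathcal T(P)$. Since $I$ fails (S1) and (S2),
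\begin{align*}
\abs{R_P^{-1/2}V_I^{1/2}}=\lambda_P^{-1}\abs{U_PV_I^{1/2}}
&\le\lambda_P^{-1}e^\tau\abs{U_IV_I^{1/2}}\\
&\le2\lambda_P^{-1}e^\tau\rho_I(R_P^{1/2})\lesssim e^\tau\abs{U_IU_P^{-1}}\le e^{2\tau}.
\end{align*}
In the notation of \eqref{eq:G} we have $\Sigma_I\le2^nV_I$, and so
\[
\log\det(\mathrm{Id}+R_P^{-1}\Sigma_I)\le d\log(1+Ce^{4\tau})\lesssim\tau.
\]
Since $I$ also fails (S3), it follows that $\abs{(R_P+\Sigma_I)^{-1/2}F_I}^2\lesssim\tau$. Hence, for every matrix $B$,
\begin{equation}\label{eq:corona}
\abs{B(\av f_J-\av f_P)}\lesssim\tau^{1/2}\big(\abs{BR_P^{1/2}}+\abs{BV_I^{1/2}}\big)
\end{equation}
when $J=I$. By the first part of \eqref{eq:D} and $D_I\le V_I$, the same bound holds when $J$ is a dyadic child of $I$.

Finally, let $x\in I\in\mathcal F$, and let $Q_0=P_0\supsetneq P_1\supsetneq\dots\supsetneq P_j$ be the stopping cubes that contain $I$. For $i<j$ the dyadic parent $\widehat P_{i+1}$ of $P_{i+1}$ belongs to $\mathcal T(P_i)$. By \eqref{eq:growth}, both $R_{P_i}$ and $V_{\widehat P_{i+1}}$ are at most $R_{P_{i+1}}\le4^{i+1-j}R_{P_j}$. So \eqref{eq:corona} with $B=U(x)$ gives
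\[
\abs{U(x)(\av f_{P_{i+1}}-\av f_{P_i})}\lesssim\tau^{1/2}2^{i-j}\abs{U(x)R_{P_j}^{1/2}}.
\]
Moreover $I\in\mathcal T(P_j)$, so \eqref{eq:corona} and \eqref{eq:VS} give
\[
\abs{U(x)(\av f_I-\av f_{P_j})}\lesssim\tau^{1/2}\big(\abs{U(x)R_{P_j}^{1/2}}+S_W^\DD f(x)\big).
\]
Summing these estimates proves \eqref{eq:pointwise}, and with it Proposition \ref{prop:reverse}. \qed

\section{Weighted Boundedness}\label{sec:Weighted}\label{sec:weighted}

\subsection{Proof of the estimate in Theorem \ref{thm:upper}}
By Lemma \ref{lem:above} it is enough to treat a local square function. By monotone convergence we may restrict it to cubes of side length at most $\ell$. We apply Proposition \ref{prop:sparse} in each cube of side length $\ell$, with $B=U(x)$. The truncated operator, still denoted by $S_W$, then satisfies
\begin{equation}\label{eq:Ssparse}
S_Wf(x)^2\lesssim\sum_{P\in\mathcal S}\av{\abs{U(x)f}}_P^2\1_P(x)
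\end{equation}
for a sparse family $\mathcal S$.

Let $h:=\abs{Uf}$, and define $p_0<p<q_0$ by $p_0':=p's$ and $q_0:=pr$. By H\"older's inequality and \eqref{eq:RH},
\begin{equation}\label{eq:average}
\av{\abs{U(x)f}}_P\le\abs{U(x)U_P^{-1}}\av{\abs{U_PU^{-1}}h}_P\lesssim[W]_{A_p}^{1/p}\abs{U(x)U_P^{-1}}\av h_{p_0,P}.
\end{equation}
Since $\frac1{p_0}-\frac1p=\frac1{p's'}$ and $(s')^{1/s'}\lesssim1$, the bound \eqref{eq:doob} gives
\begin{equation}\label{eq:Mh}
\norm{M_{p_0}h}_{L^p}\lesssim[W']_{A_\infty}^{1/p}\norm h_{L^p}.
\end{equation}

\textit{Case 1: $p\le2$.} We raise \eqref{eq:Ssparse} to the power $p/2\le1$ and use \eqref{eq:average} and sparseness:
\[
\norm{S_Wf}_{L^p}^p\lesssim[W]_{A_p}\sum_{P\in\mathcal S}\av h_{p_0,P}^p\abs P\lesssim[W]_{A_p}\norm{M_{p_0}h}_{L^p}^p .
\]
The first inequality in \eqref{eq:upper} follows from \eqref{eq:Mh}.

\textit{Case 2: $p>2$.} Write $q^*:=(q/2)'$ and let $0\le g\in L^{p^*}$. By H\"older's inequality and \eqref{eq:RH}, $\av{\abs{UU_P^{-1}}^2g}_P\lesssim\av g_{q_0^*,P}$. We arrive at a quadratic sparse form of the type \eqref{eq:BBR}:
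\begin{align*}
\int(S_Wf)^2g&\lesssim[W]_{A_p}^{2/p}\sum_{P\in\mathcal S}\av h_{p_0,P}^2\av g_{q_0^*,P}\abs P\\
&\lesssim[W]_{A_p}^{2/p}\norm{M_{p_0}h}_{L^p}^2\norm{M_{q_0^*}g}_{L^{p^*}}.
\end{align*}
Since $\frac1{q_0^*}-\frac1{p^*}=\frac2{pr'}$, the bound \eqref{eq:doob} gives
\[
\norm{M_{q_0^*}g}_{L^{p^*}}\lesssim[W]_{A_\infty}^{1-2/p}\norm g_{L^{p^*}}.
\]
The first inequality in \eqref{eq:upper} follows by duality and \eqref{eq:Mh}.

In both cases the second inequality in \eqref{eq:upper} follows from \eqref{eq:Ainfty}. \qed

\subsection{Proof of the estimate in Theorem \ref{thm:lower}}
Bounded functions with compact support are dense in $L^p(W)$, and $S_W$ is sublinear and bounded. So we may assume that $f$ is such a function.

Let $\DD$ be any lattice. Combine \eqref{eq:pointwise} and \eqref{eq:packing}, and let $\varepsilon\to0$ and then $m\to\infty$. For each $Q_0\in\DD$ we obtain
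\[
\int_{Q_0}\sup_{x\in I\subseteq Q_0}\abs{U(x)(\av f_I-\av f_{Q_0})}^p\dd x\lesssim\mathfrak a^{p/2}\int_{Q_0}(S_W^\DD f)^p .
\]
By the Lebesgue differentiation theorem, the integrand on the left is at least $\abs{U(x)(f(x)-\av f_{Q_0})}^p$ almost everywhere. Sum over the cubes $Q_0$ of a given side length and let that length tend to infinity. The averages $\av f_{Q_0}$ tend to zero, so Fatou's lemma gives
\begin{equation}\label{eq:dyadiclower}
\norm f_{L^p(W)}\lesssim\mathfrak a^{1/2}\norm{S_W^\DD f}_{L^p}.
\end{equation}

For the area integral, apply \eqref{eq:dyadiclower} to the functions of Lemma \ref{lem:below}, and take $B=U(x)$ in that lemma. This gives
\[
\norm{f_m^j}_{L^p(W)}\lesssim\mathfrak a^{1/2}\norm{S_W^{\DD^j}f_m^j}_{L^p}\lesssim\mathfrak a^{1/2}\norm{S_W^\psi f}_{L^p}.
\]
Sum over $j$ and use Fatou's lemma along a subsequence that converges almost everywhere. Finally, $\mathfrak a\lesssim[W]_{A_p}$ by \eqref{eq:Ainfty}. \qed

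\section{Sharpness}\label{sec:sharp}

If $\widetilde U(x)$ is any invertible matrix and $W:=(\widetilde U^T\widetilde U)^{p/2}$, then $U(x)$ is an orthogonal matrix times $\widetilde U(x)$. We may therefore compute all norms and characteristics with $\widetilde U$ in place of $U$. An example for one value of $d$ gives examples for all larger $d$, by adding an identity block.

\subsection{The upper estimate for \texorpdfstring{$p>2$}{p>2}}

\begin{proposition}\label{prop:example}
Let $p>2$, $n\ge1$ and $S\in\{S^\DD,S^\psi\}$. For all large $N$ there are a $2\times2$ weight $W$ and a non-zero $f\in L^p(W)$ with
\[
[W]_{A_p}\lesssim N,\qquad\norm{S_Wf}_{L^p}\gtrsim N^{\frac12+\frac1{p(p-1)}}\norm f_{L^p(W)}.
\]
\end{proposition}

By \eqref{eq:upper} these weights have $[W]_{A_p}\simeq N$, so the proposition proves the sharpness in Theorem \ref{thm:upper} for $p>2$.

\begin{proof}
\textit{Step 1: the weight.} Let $\beta\ge16$ be a power of $2$. It will be fixed in Step 3 in terms of $\psi$, and implicit constants may depend on it.

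The intervals of \emph{level} $0$ are the intervals $[i,i+1)$, $i\in\mathbb Z$. Each interval of level $k$ contains two intervals of level $k+1$, which occupy the relative positions
\[
\Big[\frac14,\frac14+\frac1{2\beta}\Big)\quad\text{and}\quad\Big[\frac34-\frac1{2\beta},\frac34\Big).
\]
Intervals of level $k$ are dyadic and have length $\ell_k:=(2\beta)^{-k}$. Let $E_k$ be their union and put $\kappa(z):=\max\{k:z\in E_k\}$, which is finite for almost every $z\in\R$. For $j\ge1$ let $\epsilon_j$ equal $-1$ on the left and $+1$ on the right member of each pair of intervals of level $j$, and $0$ outside $E_j$.

Choose
\[
a:=\frac1N,\qquad b:=N^{-\frac1{p-1}},\qquad c:=\frac ap+\frac b{p'},\qquad\mu:=\beta^{-(1-c)}.
\]
As $p>2$ we have $a\le b$, and so $c\simeq b$. We take $N$ so large that $b\le1/2$; then $\mu\le\beta^{-1/2}\le1/4$. The choice of $c$ means that
\begin{equation}\label{eq:balance}
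(1-a)+(p-1)(1-b)=p(1-c).
\end{equation}
Define functions on $\R$ by
\[
w:=\beta^{(1-a)\kappa},\qquad\sigma:=\beta^{(1-b)\kappa},\qquad\varphi:=\beta^{(1-c)\kappa},\qquad\vartheta:=\sum_{j\ge1}\mu^j\epsilon_j,
\]
and put $\theta:=b^{1/p'}\vartheta$. We regard them as functions of the first coordinate of $x\in\R^n$, and set
\[
\widetilde U:=\begin{pmatrix}w^{1/p}&-w^{1/p}\theta\\0&\sigma^{-1/p'}\end{pmatrix},\qquad
f:=\varphi\begin{pmatrix}\theta\\1\end{pmatrix}\1_{[-1,2)^n}.
\]

\textit{Step 2: the characteristic.} If $I$ has level $k$, then $\abs{E_j\cap I}=\beta^{k-j}\abs I$ for $j\ge k$. Summing a geometric series gives
\begin{equation}\label{eq:level}
\av{\beta^{(1-\delta)\kappa}}_I\simeq\delta^{-1}\beta^{(1-\delta)k}\qquad(0<\delta\le1/2).
\end{equation}

Now let $J$ be any interval and let $k$ be the essential minimum of $\kappa$ on $J$. We claim that
\begin{equation}\label{eq:anyJ}
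\av{\beta^{(1-\delta)\kappa}}_J\lesssim\delta^{-1}\beta^{(1-\delta)k},\qquad\operatorname{osc}_J\vartheta\le4\mu^{k+1}.
\end{equation}
The set $E_{k+2}$ is at distance $\ell_{k+1}/4$ from the complement of $E_{k+1}$. So if $\abs J\le\ell_{k+1}/4$, then $\kappa\le k+1$ almost everywhere on $J$. If $J$ is longer, it is covered by intervals of level $k$ of total length $\lesssim\abs J$, and \eqref{eq:level} applies. This proves the first bound. For the second, note that $\epsilon_1,\dots,\epsilon_k$ are constant on $J$, because for $k\ge1$ the interval $J$ lies in a single interval of level $k$.

A direct computation gives
\[
\widetilde U(x)\widetilde U(y)^{-1}=\begin{pmatrix}\big(w(x)/w(y)\big)^{1/p}&w(x)^{1/p}\big(\theta(y)-\theta(x)\big)\sigma(y)^{1/p'}\\0&\big(\sigma(y)/\sigma(x)\big)^{1/p'}\end{pmatrix}.
\]
For a cube whose first side is $J$, the expression defining $[W]_{A_p}$ is therefore at most a constant times
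\[
\frac{\av w_J}{\operatorname{ess\,inf}_Jw}+\Big(\frac{\av\sigma_J}{\operatorname{ess\,inf}_J\sigma}\Big)^{p-1}+\av w_J\av\sigma_J^{p-1}b^{p-1}(\operatorname{osc}_J\vartheta)^p.
\]
By \eqref{eq:anyJ} and \eqref{eq:balance} this is $\lesssim a^{-1}+b^{-(p-1)}+a^{-1}=3N$. Hence $[W]_{A_p}\lesssim N$.

\textit{Step 3: one scale.} Fix $x\in[0,1)^n$. For $z\in[-1,2)^n$, the first component of $\widetilde U(x)f(z)$ is
\begin{equation}\label{eq:first}
w(x_1)^{1/p}\,b^{1/p'}\,\Phi(z_1),\qquad\Phi:=\big(\vartheta-\vartheta(x_1)\big)\varphi .
\end{equation}
Let $1\le k<\kappa(x_1)$. Let $I$ and $I'$ be the intervals of levels $k$ and $k+1$ that contain $x_1$, and let $I''$ be the other interval of level $k+1$ in $I$.

Given a constant $K\ge1$, call a function $\zeta$ on $\R$ \emph{admissible} if
\begin{itemize}
\item $\abs\zeta\le K/\ell_k$, and $\zeta$ is supported within distance $K\ell_k$ of $I$;
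\item $\zeta$ has constant sign on $I''$, and $\abs\zeta\ge1/(K\ell_k)$ there.
\end{itemize}
We claim that if $\beta$ is large in terms of $K$, and then $N$ is large, every admissible $\zeta$ satisfies
\begin{equation}\label{eq:onescale}
\Big\lvert\int\Phi\zeta\Big\rvert\gtrsim\frac1b .
\end{equation}

To see this, put $\mathfrak m:=\int_{I'}\varphi=\int_{I''}\varphi$. By \eqref{eq:level}, $\mu^{k+1}\mathfrak m/\ell_k\simeq1/b$. On $I''$ the function $\vartheta-\vartheta(x_1)$ has constant sign and modulus at least $2\mu^{k+1}-4\mu^{k+2}\ge\mu^{k+1}$. On $I'$ its modulus is at most $4\mu^{k+2}$. Hence
\[
\Big\lvert\int_{I'\cup I''}\Phi\zeta\Big\rvert\ge\Big(\frac1K-4K\mu\Big)\frac{\mu^{k+1}\mathfrak m}{\ell_k}\gtrsim\frac1b
\]
as soon as $\beta\ge64K^4$.

The interval $I$ is at distance at least $\beta\ell_k/2$ from the other intervals of level $k$, and from the complement of the interval of level $k-1$ that contains it. So on the rest of the support of $\zeta$ we have $\varphi\le\mu^{-k}$ and $\abs{\vartheta-\vartheta(x_1)}\le4\mu^k$. This part of the integral is $O(K^2)$. Since $b\to0$ as $N\to\infty$, the claim \eqref{eq:onescale} follows.

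\textit{Step 4: all scales.} For $S^\DD$, take $\zeta=1/\ell_k$ on the right half of $I$, $\zeta=-1/\ell_k$ on the left half, and $\zeta=0$ elsewhere. This function is admissible with $K=1$. If $Q$ is the dyadic cube of side length $\ell_k$ that contains $x$, then $\abs{\Delta_Q\Phi}=\abs{\int\Phi\zeta}$ on $Q$.

For $S^\psi$, let $\widetilde\psi(u):=\int_{\R^{n-1}}\psi(u,z')\dd z'$, with $\widetilde\psi=\psi$ if $n=1$. This function is even, and it is non-zero because $\widehat\psi$ is radial and non-zero. Fix $u_0>0$ with $\widetilde\psi(u_0)\ne0$. For a small $\eta>0$ let
\[
\Gamma_k:=\Big\{(y,t):\abs{y-x}<\eta t,\quad\frac{\ell_k}{2u_0}<t<(1+\eta)\frac{\ell_k}{2u_0}\Big\}.
\]
For $(y,t)\in\Gamma_k$ and $z\in I''$ we have $\abs{y_1-z}/t=u_0+O(\eta+1/\beta)$. So we can choose $\eta$ and $K$, depending only on $\psi$, such that $\zeta(z):=t^{-1}\widetilde\psi((y_1-z)/t)$ is admissible for all large $\beta$. For large $\beta$ we also have $B(y,t)\subseteq[-1,2)^n$, so the cut-off in $f$ plays no role, and $\psi_t*\Phi(y)=\int\Phi\zeta$. The sets $\Gamma_k$ are disjoint, lie in the cone with vertex $x$, and have measure $\simeq1$ with respect to $t^{-n-1}\dd y\dd t$.

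In both cases \eqref{eq:first} and \eqref{eq:onescale} show that each $k$ with $1\le k<\kappa(x_1)$ contributes $\gtrsim w(x_1)^{2/p}b^{-2/p}$ to $S_Wf(x)^2$. Therefore
\[
\norm{S_Wf}_{L^p}^p\gtrsim\frac1b\int_0^1(\kappa-1)_+^{p/2}w\simeq\frac1b\sum_{j\ge1}(j-1)^{p/2}\beta^{-aj}\simeq\frac{N^{\frac p2+1}}b.
\]
On the other hand, $\widetilde Uf=(0,\sigma^{-1/p'}\varphi)^T$ on $[-1,2)^n$, and $(\sigma^{-1/p'}\varphi)^p=w$ by \eqref{eq:balance}. So $\norm f_{L^p(W)}^p\simeq N$ by \eqref{eq:level}. The quotient of the two norms is
\[
\gtrsim N^{1/2}b^{-1/p}=N^{\frac12+\frac1{p(p-1)}}.\qedhere
\]
\end{proof}

\subsection{The remaining exponents}
The other sharpness assertions already hold for scalar weights and are known \cite{CMP,Ler,Wil}. We recall the usual examples, in which $\delta\to0$.

For Theorem \ref{thm:upper} with $p\le2$, take $w=\abs x^{(n-\delta)(p-1)}$ and $f=\abs x^{\delta-n}\1_{[0,1)^n}$. Then $[w]_{A_p}\simeq\delta^{1-p}$. The scale $\abs x$ alone gives $Sf(x)\gtrsim\delta^{-1}f(x)$, and $\delta^{-1}\simeq[w]_{A_p}^{1/(p-1)}$.

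For Theorem \ref{thm:lower}, take $w=\abs x^{\delta-n}$ and $f=\log^+(1/\abs x)$. Then $[w]_{A_p}\simeq\delta^{-1}$. We have $Sf\lesssim(1+f)^{1/2}$ for $\abs x\le2$ and $Sf\lesssim\abs x^{-n}$ for $\abs x>2$. Hence
\[
\norm f_{L^p(w)}^p\simeq\delta^{-p-1},\qquad\norm{Sf}_{L^p(w)}^p\lesssim\delta^{-\frac p2-1},
\]
and the power $1/2$ is optimal. This completes the proofs of Theorems \ref{thm:lower} and \ref{thm:upper}.

\subsection{The logarithmic term}
We finish by showing that Wilson's bound $[w]_{A_\infty}^{1/2}$ has no literal matrix analogue.

\begin{proposition}
Let $n=1$, $d=2$ and $1<p<\infty$. For every integer $m\ge1$ there are a weight $W$ and a non-zero $f$ with
\[
[W]_{A_\infty}\lesssim1,\qquad\log[W]_{A_p}\lesssim m,\qquad\norm f_{L^p(W)}\gtrsim m^{1/2}\norm{S_W^\DD f}_{L^p}.
\]
\end{proposition}

\begin{proof}
Let $\theta(x):=\operatorname{dist}(x,2\mathbb Z)$ and
\[
\widetilde U:=\begin{pmatrix}1&-\theta\\0&2^{-m}\end{pmatrix}.
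\]
The entries of $\widetilde U(x)\widetilde U(y)^{-1}$ have modulus at most $2^m$, so $[W]_{A_p}\lesssim2^{mp}$. We have $\abs{\widetilde Ue}\simeq\abs{e_1-\theta e_2}+2^{-m}\abs{e_2}$. A fixed proportion of any interval $J$ is covered by subintervals on which $\theta$ is affine and takes all the values it takes on $J$. Hence $\sup_J\abs{\widetilde Ue}^p\lesssim\av{\abs{\widetilde Ue}^p}_J$, and so $[W]_{A_\infty}\lesssim1$.

For a dyadic interval $I$ with centre $c_I$, let $h_I$ equal $1$ on its right half, $-1$ on its left half and $0$ elsewhere. Put
\[
f:=\sum_{I\subseteq[0,1),\ \abs I\ge2^{-m}}\frac{h_I}{\abs I}\begin{pmatrix}c_I\\1\end{pmatrix}.
\]
For each $I$ in this sum and $x\in I$,
\[
\widetilde U(x)\Delta_If(x)=\frac1{\abs I}\begin{pmatrix}-\abs{x-c_I}\\2^{-m}h_I(x)\end{pmatrix}.
\]
These vectors have length at most $2$, so $S_W^\DD f\lesssim m^{1/2}\1_{[0,1)}$. Their first components all have the same sign, and the first component of $\widetilde Uf$ has integral $-(m+1)/4$ over $[0,1)$. Therefore $\norm f_{L^p(W)}\ge(m+1)/4$.
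\end{proof}

\end{document}
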